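# A short proof of global existence for the planar compressible Navier–Stokes equations with large bulk viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Xiong proved that the barotropic Navier–Stokes equations in $\mathbb R^2$ have global weak solutions with bounded density, for large data with vacuum, when the bulk viscosity is large. We give a shorter proof. A single a priori estimate covers vacuum and non-vacuum far fields, and gives the density bound and the decay rates together. It rests on an Agmon inequality that tolerates vacuum and on an explicit barrier for the pressure.

## 1. Introduction

Let $\gamma>1$, $P=\rho^\gamma$ and $\nu=2\mu+\lambda\ge\mu>0$. On $\mathbb R^2$ we consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mu\Delta u+(\nu-\mu)\nabla\operatorname{div}u, \tag{1}
$$
with $(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0)$ and far-field density $\tilde\rho\ge0$. The energy is
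$$
E=\int\Big(\tfrac12\rho|u|^2+H\Big)dx,\qquad H=\frac{\rho^\gamma-\tilde\rho^\gamma-\gamma\tilde\rho^{\gamma-1}(\rho-\tilde\rho)}{\gamma-1},
$$
and $E_0$ is its initial value. A weak solution is a distributional solution. The condition at infinity is understood through the function spaces. We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm, and
$$
\|\cdot\|=\|\cdot\|_2,\quad \tilde P=\tilde\rho^\gamma,\quad \dot f=f_t+u\cdot\nabla f,\quad \bar x=(e+|x|^2)^{1/2}\log^2(e+|x|^2).
$$

### Known results

Danchin and Mucha [3] proved global existence on the torus for large $\nu$, given a bound on $\nu^{1/2}\|\operatorname{div}u_0\|$. Liao and Zodji [11] treated the plane with $\tilde\rho>0$. Li and Xin [10] treated $\tilde\rho=0$ for small energy. The best result for large $\nu$ in the plane is due to Lei and Xiong [9, Theorem 1.1]. It allows every $\tilde\rho\ge0$ and does not restrict $\operatorname{div}u_0$.

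Their proof is the only one I know, and it separates the two cases.

- For $\tilde\rho=0$, it uses a weighted Sobolev inequality that loses a factor $(1+t)^4$. The loss is recovered through a space-time pressure estimate and a hierarchy of decay estimates.
- For $\tilde\rho>0$, it uses a different functional and a second bootstrap assumption.

Recent work under smallness conditions [14, 16] also relies on spatial moments of the density when $\tilde\rho=0$.

### The theorem

**Theorem 1.** Let $\rho_0\ge0$, $0<M:=\|\rho_0\|_\infty<\infty$, $\nabla u_0\in L^2$ and $E_0<\infty$. There is $C_*=C_*(\gamma,\mu,M,E_0)$ such that, if
$$
\nu\ge C_*\log(e+\|\nabla u_0\|),
$$
then (1) has a global weak solution that satisfies the energy inequality and the following properties, for all $T<\infty$ and $2\le p<\infty$.

**(A)** We have $\nabla u\in L^\infty(0,\infty;L^2)$, $\sqrt t\,\nabla u\in L^\infty(0,T;L^p)$, and
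$$
\rho^\gamma\le2\min\{M^\gamma,\ \tilde P+\nu/t\}.
$$
In particular, $0\le\rho\le2M$.

**(B)** If $\tilde\rho=0$, then $\sqrt t\,\bar x^{-1}u_t\in L^2(0,T;L^2)$. For $t>0$ and $1\le r\le\infty$,
$$
\|\nabla u\|_p\le C_p\,t^{-1+1/p},\qquad \|P\|_r\le C(\nu/t)^{1-1/r},\qquad \|\sqrt\rho\,\dot u\|\le C/t,
$$
the last for a.e. $t$. The constants depend only on $\gamma,\mu,M,E_0$ and $p$. Moreover:

- If $\rho_0\in L^1$, then $\rho\in C([0,T];L^r)$ for $1\le r<\infty$.
- If $\bar x^a\rho_0\in L^1$ with $a>0$, then $\bar x^a\rho\in L^\infty(0,T;L^1)$.
- If $\int_{B_{N_0}}\rho_0\ge\frac12$, then $\int_{B_{N_1(1+t)}}\rho(t)\ge\frac14$ for $N_1=2N_0+30\sqrt{E_0}$.

**(C)** If $\tilde\rho>0$, then $\rho-\tilde\rho\in C([0,T];L^p)$, $u\in L^\infty(0,T;H^1)$ and $\sqrt t\,u_t\in L^2(0,T;L^2)$. For $2<s<\infty$,
$$
\|\rho(t)-\tilde\rho\|_s+\|\nabla u(t)\|_p\to0\qquad(t\to\infty).
$$

This contains [9, Theorem 1.1], once three clauses of its printed statement are corrected:

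1. The constant in the pressure decay depends on $\nu$, as it does in [9, Lemma 3.5].
2. The range for $\sqrt t\,\nabla u$ is $p\ge2$, not $p\ge1$.
3. For $\tilde\rho=0$, the bound on $u_t$ carries the weight $\bar x^{-1}$, as it does for strong solutions in [9, Theorem 1.4].

The appendix shows that each uncorrected clause fails for solutions obeying the energy inequality.

### What is new

The simplification comes from three points.

1. Lemma 2 bounds the effective flux in $L^\infty$ using only an upper bound on $\rho$. This removes spatial weights and mass localization from the a priori estimates.
2. We bootstrap the decaying pressure bound in (A). The two standard energy identities then give the decay rates directly, with no integral estimates for the pressure beyond the energy.
3. The estimate is uniform as $\tilde\rho\to0$. Both cases therefore follow from the classical local theory without vacuum.

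The result is also stronger. Existence and decay need neither finite mass nor a moment condition, and the threshold for $\nu$ is logarithmic in $\|\nabla u_0\|$. The pressure decay includes $r=\infty$. That endpoint was obtained in [5] for a different model, whose bulk viscosity grows with $\rho$.

The two energy identities are Hoff's [6]. The treatment of the Jacobian in them follows [7, 9]. Shifted time weights and a relative of (9) below appear in [16]. The compactness argument is Lions' [13].

### Standard tools

Besides the Sobolev, Poincaré, Gagliardo–Nirenberg and Calderón–Zygmund inequalities, we use the following facts. Put $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$.

**(T1) Wente's inequality** [2, 15]. For $f,g,h\in H^2$,
$$\Big|\int f\{g,h\}\Big|\le C\|\nabla f\|\,\|\nabla g\|\,\|\nabla h\|.$$

**(T2) Local existence** [8]. Let $\tilde\rho>0$, $\inf\rho_0>0$ and $(\rho_0-\tilde\rho,u_0)\in H^5$. Then (1) has a maximal solution with $\rho>0$, $(\rho-\tilde\rho,u)\in C([0,T^*);H^5)$ and $u\in L^2_{\rm loc}([0,T^*);H^6)$. If $T^*<\infty$, then $\|(\rho-\tilde\rho,u)\|_{H^5}+\|1/\rho\|_\infty$ is unbounded.

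**(T3) The Beale–Kato–Majda inequality** [1, 7]. For $u\in H^3$,
$$\|\nabla u\|_\infty\le C(1+\|\operatorname{div}u\|_\infty+\|\operatorname{curl}u\|_\infty)\log(e+\|\nabla^2u\|_4)+C\|\nabla u\|.$$

**(T4) The DiPerna–Lions chain rule** [4, 12]. Let $u\in L^2(0,T;H^1_{\rm loc})$, and read $\dot f$ as $f_t+\operatorname{div}(fu)-f\operatorname{div}u$.

- If $f\in L^4_{\rm loc}$ and $\dot f\in L^2_{\rm loc}$, then $(f^2)^{\cdot}=2f\dot f$.
- A bounded weak solution $\rho\ge0$ of the continuity equation lies in $C([0,T];L^1_{\rm loc})$. It satisfies $\beta(\rho)^{\cdot}=-\rho\beta'(\rho)\operatorname{div}u$ for $\beta\in C^1$ and for $\beta=\rho\log\rho$.

**(T5) Hardy's inequality** [12, Appendix B]. We have $\|v/\bar x\|_{H^1}\le C(\|v\|_{L^2(B_1)}+\|\nabla v\|)$.

## 2. An Agmon inequality with vacuum

**Lemma 2.** Let $0\le\rho\le M$ and $w\in H^1(\mathbb R^2)$. Let $F\in C^1\cap L^2$ be complex valued, with $|(\partial_1+i\partial_2)F|\le\rho|w|$. Then, with an absolute constant $C$,
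$$
\|F\|_\infty^2\le CM\big(\|\sqrt\rho\,w\|^2+\|F\|\,\|\nabla w\|\big).
$$

*Proof.* Let $B=B_R(x)$ and $m=\int_B\rho$, and let $w_B$ be the mean of $w$ on $B$. The Cauchy–Pompeiu formula on $B_r(x)$, averaged over $r<R$, gives
$$
|F(x)|\le\frac1{|B|}\int_B|F|+\frac1{2\pi}\int_B\frac{\rho|w|}{|x-y|}\,dy .
$$
The first term is at most $\|F\|/R$. In the second, split $w=(w-w_B)+w_B$. By the Hölder and Poincaré–Sobolev inequalities,
$$
\int_B\frac{\rho|w-w_B|}{|x-y|}\,dy\le CMR^{1/2}\|w-w_B\|_{L^4(B)}\le CMR\|\nabla w\|.
$$
The triangle and Poincaré inequalities give
$$
\sqrt m\,|w_B|\le\|\sqrt\rho\,w\|+C\sqrt M\,R\|\nabla w\|. \tag{2}
$$
The mass $m$ may be tiny, but the kernel supplies exactly the factor $\sqrt m$ that is needed:
$$
\int_B\frac{\rho}{|x-y|}\,dy\le\inf_{r>0}\Big(2\pi Mr+\frac mr\Big)=C\sqrt{Mm}.
$$
Hence $|F(x)|\le C\big(\|F\|/R+\sqrt M\|\sqrt\rho\,w\|+MR\|\nabla w\|\big)$. Now optimize in $R$. ∎

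## 3. The a priori estimate

Let $(\rho,u)$ be a solution given by (T2). Put
$$
d=\operatorname{div}u,\quad \omega=\partial_1u^2-\partial_2u^1,\quad J=\{u^1,u^2\},\quad w=\dot u,
$$
$$
q=P-\tilde P,\quad G=\nu d-q,\quad F=G+i\mu\omega,
$$
$$
D=\nu\|d\|^2+\mu\|\omega\|^2\ge\mu\|\nabla u\|^2,\qquad A=\|\sqrt\rho\,w\|^2 .
$$
With $\nabla^\perp=(-\partial_2,\partial_1)$, the equations become
$$
\dot P=-\gamma Pd,\qquad \rho w=\nabla G+\mu\nabla^\perp\omega. \tag{3}
$$
The second says $(\partial_1+i\partial_2)F=\rho(w^1+iw^2)$, so $\|\nabla F\|=\|\rho w\|$. The basic energy identities are
$$
\frac{\mathrm d}{\mathrm dt}\int\tfrac12\rho|u|^2=-D+\int qd,\qquad E(t)+\int_0^tD=E(0). \tag{4}
$$

Let $Lf=f_t+\operatorname{div}(fu)=\dot f+fd$. Direct calculation gives
$$
\frac{\mathrm d}{\mathrm dt}\int fg=\int(\dot fg+fLg),\qquad L\{f,g\}=\{\dot f,g\}+\{f,\dot g\}.
$$
Taking one entry of the bracket to be a coordinate gives $L\nabla f=\nabla\dot f+(\{f,u^2\},\{u^1,f\})$. In particular,
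$$
Ld=\operatorname{div}w+2J,\qquad L\omega=\operatorname{curl}w,\qquad LJ=\{w^1,u^2\}+\{u^1,w^2\}. \tag{5}
$$

**Proposition 3.** Suppose $0<\tilde\rho\le M$, $\rho(0)\le M$, $E(0)\le E_0+1$ and $\|\nabla u(0)\|\le K$, where $K\ge e$. Define
$$
\Pi(t)=\min\{M^\gamma,\tilde P+\nu/t\},\quad \phi(t)=\min\{t,\nu/\tilde P\},\quad \psi=\phi+\delta,\quad \delta=\frac1{\nu K^2}.
$$
If $\nu\ge C_*\log K$, then on $[0,T^*)$, for $2\le p<\infty$,
$$
P\le2\Pi,\qquad \psi D+\phi\psi A\le C,\qquad \|\nabla u\|_p\le C_p\,\psi^{-1/2}\phi^{1/p-1/2}, \tag{6}
$$
$$
\int_0^{T^*}\Big[\psi A+\phi\psi\big(\|\nabla w\|^2+\nu^{-1}\|\dot G\|^2+\|\nabla u\|_4^4\big)\Big]dt\le C. \tag{7}
$$
Here $C_*$ and $C$ depend only on $\gamma,\mu,M,E_0$, and $C_p$ depends also on $p$.

*Proof.* Take $C_*\ge\max\{1,\mu\}$. Initially $P\le\Pi$. By continuity, it suffices to assume $P\le2\Pi$ on $[0,T]$, prove the other bounds there, and deduce $P\le\frac{15}8\Pi$.

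**Step 1: consequences of the assumption.** We have $q^2\le C(P+\tilde P)H$. Indeed, by homogeneity we may take $\tilde\rho=1$, and then the quotient has finite limits at $\rho=1$ and $\rho=\infty$. Also $\tilde P\le\Pi$ and $\psi\Pi\le2\nu+\delta M^\gamma\le C\nu$. With $\Lambda=D+1/\psi$, it follows that
$$
\|P\|_\infty+\|q\|_\infty+\|q\|^2\le C\nu/\psi,\qquad \|F\|^2\le C\nu\Lambda,\qquad \|\nabla F\|^2\le CA. \tag{8}
$$
Since $\nu|d|\le2\max\{|G|,|q|\}$, we have the pointwise bound $\nu^4d^4\le16G^4+4\nu^2q^2d^2$. Use $\|f\|_4^4\le C\|f\|^2\|\nabla f\|^2$ for $f=G$ and $f=\omega$, together with $\|\nabla u\|_4\le C(\|d\|_4+\|\omega\|_4)$. This gives
$$
Q:=\nu\|d\|_4^4+\|\nabla u\|_4^4\le C\big(\Lambda A+D/\psi^2\big). \tag{9}
$$

**Step 2: the first energy estimate.** Multiply the second equation in (3) by $w$ and use (5):
$$
A=-\int\big(G\,Ld+\mu\omega\,L\omega\big)+2\int GJ.
$$
We have $\int fLf=\frac12\frac{\mathrm d}{\mathrm dt}\int f^2+\frac12\int f^2d$ and $\int qLd=\frac{\mathrm d}{\mathrm dt}\int qd+\gamma\int Pd^2$. So $X=\frac12D-\int qd$ satisfies
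$$
X'+A=2\int GJ-\frac12\int(\nu d^2+\mu\omega^2)d+\gamma\int Pd^2 .
$$
By (T1) and (8), the right side is at most $C(\sqrt A\,D+\sqrt{QD}+D/\psi)$. By (9), this is at most $\frac12A+C\Lambda D$. Therefore
$$
(\psi X)'+\tfrac12\psi A\le\psi'X+CD(1+\psi D).
$$
By (8), $\frac14\psi D-C\le\psi X\le\psi D+C$. At $t=0$ we have $\psi D\le1$. By (4),
$$
\int_0^t\psi'X=\int_0^{\phi(t)}X\le\int_0^{\phi(t)}\Big(D-\int qd\Big)\le E(0).
$$
Since $\int_0^TD\le E(0)$, Gronwall's lemma gives
$$
\psi D+\int_0^T\psi A\le C.
$$
Thus $\Lambda\le C/\psi$. With $S=A/\psi+D/\psi^2$, we obtain
$$
Q+AD\le CS,\qquad \int_0^T\psi^2S\le C. \tag{10}
$$

**Step 3: the second energy estimate.** Apply $L$ to the second equation in (3):
$$
\rho\dot w=\nabla\dot G+\mu\nabla^\perp\dot\omega+\mathcal R.
$$
The components of $\mathcal R$ are sums of brackets $\pm\{G,u^j\}$ and $\pm\mu\{\omega,u^j\}$. By (5) and (3),
$$
\operatorname{div}w=\dot G/\nu+\xi-2J,\qquad \operatorname{curl}w=\dot\omega+\omega d,\qquad \xi:=d^2-\gamma Pd/\nu .
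$$
Multiply the equation for $\dot w$ by $w$, and use $\int\dot GJ=\frac{\mathrm d}{\mathrm dt}\int GJ-\int G\,LJ$. With
$$
Z=\tfrac12A-2\int GJ,\qquad W=\nu^{-1}\|\dot G\|^2+\mu\|\dot\omega\|^2,
$$
the result is
$$
Z'+W=-\int(\dot G\xi+\mu\dot\omega\,\omega d)+\int(w\cdot\mathcal R-2G\,LJ). \tag{11}
$$
By (8) and (10), $\nu\|\xi\|^2+\|\omega d\|^2+\|J\|^2\le CS$. So the first integral in (11) has size at most $C\sqrt{WS}$, and
$$
\|\nabla w\|^2\le C(W+S).
$$
By (5) and (T1), the second integral has size at most $C\|\nabla w\|\sqrt{AD}\le C\sqrt{(W+S)S}$. Hence $Z'+\frac12W\le CS$.

By (T1) again, $|Z-\frac12A|\le C\sqrt A\,D\le\frac14A+CD/\psi$. In particular $Z\le C\psi S$. Since $0\le(\phi\psi)'\le2\psi$,
$$
(\phi\psi Z)'+\tfrac12\phi\psi W\le C\psi^2S,\qquad \phi\psi Z\ge\tfrac14\phi\psi A-C.
$$
Integrating and using (10) gives $\phi\psi A\le C$ and (7).

To bound $\|\nabla u\|_p$, note that $\omega$, $G/\nu$ and $q/\nu$ have $L^2$ norms at most $C\psi^{-1/2}$. Also $\|\nabla F\|+\|q/\nu\|_\infty\le C(\phi\psi)^{-1/2}$. Interpolation and the Calderón–Zygmund inequality give the last bound in (6).

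**Step 4: the barrier.** Put $g=\|F\|_\infty$. Lemma 2 gives
$$
\phi\psi^2g^4\le C(\phi\psi A)(\psi A)+C(\psi\|F\|^2)(\phi\psi\|\nabla w\|^2),
$$
and so
$$
\int_0^T\phi\psi^2g^4\,dt\le C\nu. \tag{12}
$$

The Lipschitz function $\Pi$ satisfies $-\Pi'/\Pi\le\gamma(\Pi-\tilde P)/\nu$ a.e. Indeed, where $\Pi=\tilde P+\nu/t$, the left side is at most $1/t$. So along a particle path, (3) gives
$$
\frac{\mathrm d}{\mathrm dt}\log\frac P\Pi\le\frac\gamma\nu\,(g+\Pi-P).
$$
If $P>\frac32\Pi$ at some time, integrate from the last earlier time at which $P=\frac32\Pi$. This shows that everywhere
$$
P\le\tfrac32e^{\gamma\Theta}\,\Pi,\qquad \Theta:=\frac1\nu\int_0^T\big(g-\tfrac12\Pi\big)_+dt .
$$

Split this integral at $t_1=\nu/M^\gamma$. For $t\le t_1$ we have $\phi=t$, and we use Hölder's inequality. For $t\ge t_1$ we have $\Pi\ge\nu/\phi$, so
$$
\big(g-\tfrac12\Pi\big)_+\le8g^4/\Pi^3\le8\nu^{-3}\phi\psi^2g^4.
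$$
By (12),
$$
\Theta\le C\Big(\frac1\nu\int_0^{t_1}\frac{dt}{t^{1/3}(t+\delta)^{2/3}}\Big)^{3/4}+\frac C{\nu^3}\le C\Big(\frac{\log(\nu K)}\nu\Big)^{3/4}+\frac C{\nu^3}.
$$
If $C_*$ is large, then $e^{\gamma\Theta}\le\frac54$, and $P\le\frac{15}8\Pi$. ∎

The remaining sections use standard arguments. From now on, constants may depend on $\nu$ and on the data.

## 4. The smooth solutions are global

**Lemma 4.** In Proposition 3, $T^*=\infty$.

*Proof.* Suppose $T^*<\infty$, and work on $[T^*/2,T^*)$. By (12), $\|d\|_\infty+\|\omega\|_\infty\le C(1+g)\in L^4_t$. Hence $\rho$ is bounded below, and (7) gives $w\in L^2_tH^1$. Put
$$
y=e+\|\nabla\rho\|_4,\qquad h=(1+g)\log(e+\|w\|_4)+\|w\|_4\in L^2_t .
$$
By (3), $\|\nabla^2u\|_4\le C(\|w\|_4+y)$. So (T3) gives $\|\nabla u\|_\infty\le Ch\log y$. Differentiating the continuity equation,
$$
y'\le C\|\nabla u\|_\infty\,y+C\|\nabla^2u\|_4\le Ch\,y\log y.
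$$
Thus $y$ is bounded and $\nabla u\in L^2_tL^\infty$.

Now let $N=\|(\rho-\tilde\rho,u)\|_{H^5}^2$, $b=1/\rho$ and $\Sigma=\mu\nabla u+(\nu-\mu)d\,\mathrm{Id}$. Write (1) as
$$
\dot\rho=-\rho d,\qquad \dot u=\operatorname{div}(b\Sigma)-\Sigma\nabla b-\tfrac\gamma{\gamma-1}\nabla\rho^{\gamma-1},
$$
and perform the usual $H^5$ energy estimate. In the three terms on the right of the second equation, move one derivative onto the test function.

All commutators, and the derivatives of $\Sigma\nabla b$ up to order four, are sums of products $\nabla^if\,\nabla^{j+1}u$ with $i+j\le4$ and $f\in\{\nabla\rho,\nabla b,\nabla u\}$. Each such $f$ is bounded in $L^4$. The Gagliardo–Nirenberg inequalities give
$$
\|\nabla^if\,\nabla^{j+1}u\|\le C\big(\|f\|_4\|u\|_{W^{5,4}}+\|\nabla u\|_\infty\|f\|_{H^4}\big)\le C\Gamma,
$$
where $\Gamma=N^{1/4}\|u\|_{H^6}^{1/2}+(1+\|\nabla u\|_\infty)N^{1/2}$. Therefore
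$$
N'+c\|u\|_{H^6}^2\le C\Gamma\,\big(\|u\|_{H^6}+N^{1/2}\big).
$$
Young's inequality gives $N'\le C(1+\|\nabla u\|_\infty^2)N$. So $N$ is bounded, contradicting (T2). ∎

## 5. Proof of Theorem 1

Fix a smooth radial $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$ and $|\nabla\chi|\le2$, and let $\chi_R=\chi(\cdot/R)$. Put $K=e+\|\nabla u_0\|$. Note that $E_0<\infty$ forces $\tilde\rho\le M$.

### Approximation of the data

Truncate the components of $u_0$ at height $n$. Multiply by a compactly supported logarithmic cutoff $\zeta_n$ with $1_{B_n}\le\zeta_n\le1$ and $\|\nabla\zeta_n\|\le n^{-2}$. Replace $\rho_0$ by $\tilde\rho$ outside a ball containing $\operatorname{supp}\zeta_n$. These operations do not increase the energy, and they increase $\|\nabla u_0\|$ by at most $2/n$.

Next mollify both functions at scale $\varepsilon_n$. Apply $r\mapsto(1-\varepsilon_n)r+\varepsilon_nM$ to the density and to its far-field value. For fixed $n$, the energy density is bounded and supported in a fixed ball, so the energy changes by $o(1)$ as $\varepsilon_n\to0$.

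For small $\varepsilon_n$ and large $n$, we obtain data satisfying the hypotheses of (T2) and Proposition 3. They converge to $(\rho_0,u_0)$ in $L^2_{\rm loc}$, with $0<\tilde\rho_n\to\tilde\rho$ and $\limsup E_n(0)\le E_0$. By Lemma 4, the solutions $(\rho_n,u_n)$ are global. Their weights satisfy $\phi_n\ge\min\{t,\nu/M^\gamma\}$ and $\psi_n\ge\delta$.

### Compactness of the velocity and the flux

For any solution with energy at most $E_1$, testing the continuity equation with $\chi_R^2$ gives
$$
\Big|\,\|\chi_R\sqrt{\rho(t)}\|-\|\chi_R\sqrt{\rho(0)}\|\,\Big|\le3t\sqrt{E_1}/R. \tag{13}
$$
So on $[0,T]$, for large $n$, a large fixed ball carries a mass of $\rho_n$ that is bounded below. Apply (2) to $u_n$ and $w_n$. By (6) and (7), $u_n$ is bounded in $L^\infty(0,T;H^1_{\rm loc})$ and $\sqrt t\,w_n$ is bounded in $L^2(0,T;H^1_{\rm loc})$.

By (8), $G_n$ is bounded in $L^\infty_tL^2$. Since $f_t=\dot f-u\cdot\nabla f$, the bounds (7) and (8) show that $u_n$ and $G_n$ are bounded in $W^{1,1}_{\rm loc}(\mathbb R^2\times(0,\infty))$. By Rellich's theorem, along a subsequence and locally on $\mathbb R^2\times[0,\infty)$,
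$$
u_n\to u\ \text{ in }L^2,\qquad G_n\to G\ \text{ in }L^1,\qquad \rho_n\rightharpoonup\rho\ \text{ weakly-}*\text{ in }L^\infty .
$$
The limit solves the continuity equation with datum $\rho_0$, and $\sqrt\rho\,u\in L^\infty_tL^2$.

### Compactness of the density

Write $\langle\cdot\rangle$ for weak limits along a further subsequence. Let
$$
z=\langle\rho_n\log\rho_n\rangle-\rho\log\rho.
$$
By uniform convexity on $[0,2M]$,
$$
0\le\frac{\langle\rho_n^2\rangle-\rho^2}{4M}\le z\le\rho\log\frac{2M}\rho\le\sqrt{2M\rho}.
$$
The approximations satisfy $\nu L_n(\rho_n\log\rho_n)=-\rho_n(G_n+q_n)$. By (T4), the limit satisfies $\nu L(\rho\log\rho)=-\rho(G+\langle q_n\rangle)$. Since $G_n$ converges strongly and the pressure is increasing,
$$
\nu Lz=\rho\langle q_n\rangle-\langle\rho_nq_n\rangle\le0,\qquad z|_{t=0}=0.
$$
Test this with $\chi_R$. As $\|\nabla\chi_R\|$ does not depend on $R$,
$$
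\int z(t)\chi_R\le C\int_0^t\|\sqrt\rho\,u\|_{L^2(|x|>R)}\,ds\to0\qquad(R\to\infty).
$$
Thus $z=0$ and $\rho_n\to\rho$ in $L^2_{\rm loc}$. It follows that $(\rho,u)$ is a weak solution of (1) with the given data, and that $w_n\rightharpoonup w=\dot u$ locally for $t>0$.

The energy inequality, (6) and (7) pass to the limit by lower semicontinuity. Since $u_t\in L^1_{\rm loc}$ for $t>0$, the gradient $\nabla u$ is weakly continuous there. So bounds on $\nabla u$ and $\rho$ that hold for a.e. $t$ hold for every $t>0$. This proves (A).

### Proof of (B)

Here $\phi_n\to t$. The decay rates follow from (6) and $\|P\|_1\le(\gamma-1)E_0$. The claim on $u_t$ follows from (T5), (A) and
$$
\|\bar x^{-1}u_t\|\le\|\bar x^{-1}w\|+\|\bar x^{-1}u\|_4\|\nabla u\|_4. \tag{14}
$$

If $\rho_0\in L^1$, letting $R\to\infty$ in (13) shows that mass is conserved. With continuity in $L^1_{\rm loc}$, this gives $\rho\in C([0,T];L^1)$, and hence continuity in every $L^r$ with $r<\infty$.

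Taking $R=N_0+15t\sqrt{E_0}$ in (13) gives $\int_{B_{2R}}\rho(t)\ge(2^{-1/2}-\frac15)^2>\frac14$.

Finally, Morrey's inequality gives $|u|\le h(t)(1+|x|)$, where
$$
h=C(\|u\|_{L^2(B_1)}+\|\nabla u\|_4)\in L^1(0,T).
$$
The weight $V_k=\min\{\bar x^a,k\}$ satisfies $|\nabla V_k|\le CV_k/(1+|x|)$. So $\frac{\mathrm d}{\mathrm dt}\int\rho V_k\le Ch\int\rho V_k$. Apply Gronwall's lemma and let $k\to\infty$.

### Proof of (C)

Since $|q|\ge\tilde\rho^{\gamma-1}|\rho-\tilde\rho|$, the bound (8) controls $\rho_n-\tilde\rho_n$ in $L^\infty_tL^2$. For $v\in H^1$,
$$
\tilde\rho_n\|v\|^2\le\|\sqrt{\rho_n}\,v\|^2+\|\rho_n-\tilde\rho_n\|\,\|v\|_4^2\le\|\sqrt{\rho_n}\,v\|^2+C\|v\|\,\|\nabla v\|.
$$
Taking $v=u_n$ and $v=w_n$ gives $u\in L^\infty(0,\infty;H^1)$ and $\sqrt t\,w\in L^2(0,T;L^2)$. Then (14), without the weight, gives the claim on $u_t$.

Let $I$ be a time interval. Suppose $f\in L^2\cap L^4$ and $\dot f\in L^2$, both on $\mathbb R^2\times I$. Testing (T4) with $\chi_R$ and letting $R\to\infty$ gives
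$$
\frac{\mathrm d}{\mathrm dt}\|f\|^2=\int(2f\dot f+f^2d)\in L^1(I). \tag{15}
$$

First take $f=\rho-\tilde\rho$ and $I=(0,T)$, so that $\dot f=-\rho d$. Since $f\in C([0,T];L^2_{\rm loc})$, the integrated form of (15) holds at all times. So $\|f\|$ is continuous, and $f\in C([0,T];L^2)$. Boundedness gives continuity in $L^p$.

Now let $I=(1,\infty)$. By (7) and (8), $\nabla u$ and $G$ lie in $L^4(\mathbb R^2\times I)$. Hence so does $q=\nu d-G$. Thus (15) applies to
$$
f=\partial_ju^i,\quad \dot f=\partial_jw^i-\partial_ju\cdot\nabla u^i,\qquad\text{and to}\qquad f=q^2,\quad \dot f=-2\gamma qPd.
$$
In each case $\|f\|^2\in W^{1,1}(1,\infty)$, so it tends to zero. Thus $\|\nabla u\|+\|\rho-\tilde\rho\|_4\to0$. For $t\ge1$, $\nabla u$ is bounded in every $L^p$ with $2\le p<\infty$, and $\rho-\tilde\rho$ is bounded in $L^2\cap L^\infty$. Interpolation finishes the proof. ∎

## Appendix. The three corrected clauses

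This appendix is not used in the proof. We consider any weak solution that obeys the energy inequality and the remaining conclusions of [9, Theorem 1.1].

**The factor $\nu^{1-1/r}$ is necessary.** Let $\tilde\rho=0$ and $1<r<\infty$. By (T4),
$$
\frac{\mathrm d}{\mathrm dt}\int P^r=-(r\gamma-1)\int P^rd.
$$
Since $\int_0^\infty\|d\|^2\le E_0/\nu$, the integral $\int P^r$ changes by at most $C\sqrt{t/\nu}$, with $C$ independent of $\nu$. So $\|P(t)\|_r\ge\frac12\|P(0)\|_r$ up to a time $c\nu$.

**For $\tilde\rho>0$, every $p<2$ fails.** Take $\rho_0=\tilde\rho$ and $\eta\in C_c^\infty$. Convolve the curl of the momentum equation with $\eta$ and integrate in time. Both $(\rho-\tilde\rho)u$ and $\rho u\otimes u$ lie in $L^\infty_tL^1$. So $\sqrt t\,\nabla u\in L^\infty_tL^p$ would force $\eta*\operatorname{curl}u_0\in L^p$.

This is false for $u_0=\sum c_kv(\cdot-x_k)\in H^1$, where $v\in C_c^\infty$, $\eta*\operatorname{curl}v\ne0$, the points $x_k$ are far apart, and $(c_k)\in\ell^2\setminus\ell^p$.

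**For $\tilde\rho=0$, both $p=1$ and the unweighted bound on $u_t$ fail.** Take $\gamma=a=2$, $\rho_0=\pi^{-1}1_{B_1}$ and $u_0=0$. The mass stays $1$ and the momentum stays $0$. Let $Y=\frac12\int\rho|x|^2$ and $k=\int\rho|u|^2$. For $t\ge1$, Morrey's inequality gives
$$
k=\tfrac12\iint\rho(x)\rho(y)|u(x)-u(y)|^2\le C\|\nabla u\|_4^2\sqrt Y\le Ct^{-3/2}\sqrt Y.
$$
Since $|Y'|\le\sqrt{2Yk}$, we get $Y\le Ct$ and $k\le C/t$. Half the mass lies in $B_{2\sqrt Y}$, so $\int\rho^2\ge c/t$. Also $\int\rho^2\to0$, by the decay of $\|P\|$ and interpolation with the mass.

Testing the momentum equation with the curl-free field $x\chi_R$ gives, in distributions,
$$
Y''=k+2\int\rho^2-\nu\alpha,\qquad \alpha=\lim_{R\to\infty}\int d\,\operatorname{div}(x\chi_R).
$$
If $\sqrt t\,\nabla u\in L^\infty_tL^1$, then $\alpha=2\int d=0$. If $\sqrt t\,u_t\in L^2_tL^2$, then $\alpha'=0$, because $\nabla\operatorname{div}(x\chi_R)\rightharpoonup0$ in $L^2$. In both cases $\alpha$ is constant.

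If $\alpha\le0$, then $Y''\ge c/t$, contradicting $Y\le Ct$. If $\alpha>0$, then $Y''\to-\nu\alpha$, contradicting $Y\ge0$.

## References

1. J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, *Comm. Math. Phys.* 94 (1984).
2. R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, *J. Math. Pures Appl.* 72 (1993).
3. R. Danchin, P. B. Mucha, Compressible Navier–Stokes equations with ripped density, *Comm. Pure Appl. Math.* 76 (2023).
4. R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).
5. X. Fan, S. Jiang, J. Li, B. Lü, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577.
6. D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995).
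7. X. Huang, J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier–Stokes system with vacuum and large initial data, *J. Math. Pures Appl.* 106 (2016).
8. S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983. See also A. I. Vol'pert, S. I. Hudjaev, *Math. USSR-Sb.* 16 (1972).
9. Q. Lei, C. Xiong, Global existence and incompressible limit of the Cauchy problem for 2D compressible Navier–Stokes equations with large bulk viscosity and large initial data, arXiv:2507.02497.
10. J. Li, Z. Xin, Global well-posedness and large time asymptotic behavior of classical solutions to the compressible Navier–Stokes equations with vacuum, *Ann. PDE* 5 (2019).
11. X. Liao, S. M. Zodji, Global-in-time well-posedness of the compressible Navier–Stokes equations with striated density, preprint, 2024.
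12. P.-L. Lions, *Mathematical Topics in Fluid Mechanics*, Vol. 1, Oxford University Press, 1996.
13. P.-L. Lions, *Mathematical Topics in Fluid Mechanics*, Vol. 2, Oxford University Press, 1998.
14. B. Lü, X. Song, Global well-posedness of two-dimensional compressible Navier–Stokes equations with vacuum under a scaling-invariant smallness condition, arXiv:2611.22325.
15. H. C. Wente, An existence theorem for surfaces of constant mean curvature, *J. Math. Anal. Appl.* 26 (1969).
16. L. Xu, X. Zhong, Scaling-invariant conditions for two-dimensional compressible Navier–Stokes equations, arXiv:2611.30606.
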